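# Lifetime of the discrete time crystal in the periodically driven quantum Sherrington–Kirkpatrick model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of up to twenty spins have suggested that the driven quantum Sherrington–Kirkpatrick (SK) model is a discrete time crystal (DTC) for all initial product states. We determine the lifetime of this order in the thermodynamic limit. For a weak transverse field or pulse error $h$, and any product state chosen independently of the couplings, we prove that the period-doubled amplitude after $n$ periods converges to $\Phi(h^2n)$. The function $\Phi$ solves a closed equation involving the time that a Gaussian local field spends at resonance. It decays exponentially for a uniform field and as an inverse square root for a random field. The apparent phase boundary therefore shrinks as the inverse square root of the observation time. We also show that, with perfect pulses, exponentially many product states adapted to the couplings keep their period doubling for a time exponential in the system size.

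## I. Introduction

A discrete time crystal responds to a periodic drive at a multiple of the driving period, and continues to do so when the drive is perturbed [1,2]. Such a response can last only if the system fails to thermalize. The usual protection is many-body localization. Without it, the order may still be prethermal or decay critically slowly [3,4].

Bothra and Garg [5] asked whether random all-to-all interactions can protect a DTC. They simulated three drives of the SK model with $L\le20$ spins and reported a robust DTC phase, a conclusion taken up in later work [6]. They found that a random transverse field widens the phase, and that the tolerated pulse error hardly depends on the coupling strength.

Other work suggests that the order should melt in large systems. Burin [7] argued that the localization threshold of the static SK model vanishes as $L\to\infty$. Spectral diffusion, the drift of local fields as other spins flip, is known to promote relaxation [8–10]. Choi *et al.* [11] observed a decay rate quadratic in the pulse error at long driving periods, both in experiment and in small all-to-all models, and explained it with a phenomenological dephasing model. Dense spin systems at infinite temperature are also described by a self-consistent single-spin problem [12], which is usually solved numerically. To our knowledge, none of these approaches gives a controlled lifetime or decay curve for the driven SK model.

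In this work we obtain both. At weak $h$ a spin flips only when its local field is resonant, and the local fields move only because spins flip. The two processes share the time scale $h^{-2}$, so no constant golden-rule rate describes the decay. We derive the equation that does, and prove that it is exact as $h\to0$. We then show that a long-lived DTC does exist for a special family of initial states.

Section II defines the drives, and Section III gives their thermodynamic limit. Section IV presents the results on the DTC, and Section V concludes. The proofs are in Appendices A–E.

## II. Model and Driving Protocols

Let $X_i,Y_i,Z_i$ be Pauli matrices and let
$$H_{\rm SK}=\sum_{i<j}J_{ij}Z_iZ_j ,$$
where the $J_{ij}$ are independent centred Gaussians of standard deviation $J/\sqrt L$. One period is $U_F=e^{-iH_2}e^{-iH_1}$. The protocols of Ref. [5] are
$$
\begin{aligned}
\text{I:}\quad&H_1=\tfrac\pi2\textstyle\sum_iX_i, &&H_2=H_{\rm SK}+h\textstyle\sum_i\xi_iX_i,\\
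\text{II:}\quad&H_1=\tfrac\pi2\textstyle\sum_iX_i, &&H_2=H_{\rm SK}+\textstyle\sum_ig_i(X_iX_{i+1}+Y_iY_{i+1}),\\
\text{III:}\quad&H_1=(\tfrac\pi2-\epsilon)\textstyle\sum_iX_i, &&H_2=H_{\rm SK}.
\end{aligned}
$$
The $\xi_i\in(0,1]$ are independent and identically distributed, with moments $\mu_k=\mathbb E\,\xi^{2k}$. The uniform field is $\xi=1$, and the random field of Ref. [5] has $\xi$ uniformly distributed. For protocol III we set $h=-\epsilon$ and $\xi=1$.

For a $Z$-basis product state $|\mathbf s\rangle$, define
$$M_z(n)=\frac1L\sum_i\langle\mathbf s|U_F^{-n}Z_iU_F^{\,n}Z_i|\mathbf s\rangle,\qquad C(n)=\mathbb E\,M_z(n).$$
The DTC order parameter over $N$ periods is $O_N=N^{-1}\sum_{n=1}^N(-1)^nC(n)$.

The flip $P=\prod_iX_i$ commutes with $H_1$ and $H_2$ and reverses every $Z_i$. Factoring it out of $U_F$ removes the sign $(-1)^n$. Protocols I and III then become evolution under
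$$H(t)=h\sum_i\xi_iX_i+\nu(t)H_{\rm SK}.\tag{1}$$
Here $\nu=1$ in protocol I. In protocol III, $\nu(t)=\sum_{m\in\mathbb Z}\delta(t-m)$, and evolution to time $t$ includes the kicks in $(0,t]$.

We treat the two cases together by writing $\mathbb G=\mathbb R$ for protocol I and $\mathbb G=\mathbb Z$ for protocol III. An integral over a subset of $\mathbb Z$ means a sum. From now on $Z_i(t)$ denotes Heisenberg evolution under (1).

## III. Thermodynamic Limit of the Driven SK Model

Conjugation by $X_i$ reverses $s_i$ and all the couplings $J_{ij}$ of spin $i$, which leaves their distribution unchanged. Hence, in protocols I and III, $M_z(n)$ has the same distribution for every $\mathbf s$ chosen independently of the couplings. In particular,
$$(-1)^nC(n)=\mathbb E\,\mathrm{tr}\,Z_1(n)Z_1(0),\tag{2}$$
where $\mathrm{tr}$ is the normalized trace. The absence of initial-state dependence seen for these protocols in Ref. [5] is thus a symmetry of the disorder average. It holds whether or not the system is localized.

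Let $c$ be a continuous positive-definite function on $\mathbb G$ with $c(0)=1$. Let $B$ be the centred stationary Gaussian process with covariance $J^2c$. Evolve a single spin under $h\xi X+\nu(t)B_tZ$, and put $\mathcal M[c](t)=\mathbb E\,\mathrm{tr}\,Z(t)Z(0)$.

**Proposition 1.** *In protocols I and III, the equation $c=\mathcal M[c]$ has a unique solution $c_h$. For each fixed $n$, $(-1)^nM_z(n)\to c_h(n)$ in mean square as $L\to\infty$.*

This is the mean-field equation of Ref. [12] for our drives, and we do not claim it as new. Appendix A gives a proof for completeness. The main task is to solve it on the diverging time scale $h^{-2}$.

## IV. Discrete Time Crystal in the Driven SK Model

**Autocorrelation function and the DTC order parameter.** A spin in a static field $B$ is resonant when $B\in\Omega$, where $\Omega=\{0\}$ in protocol I and $\Omega=\pi\mathbb Z$ in protocol III. For a Gaussian process $B_x$ in the slow time $x=h^2t$, define its local time at resonance,
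$$\Lambda_\tau=2\pi\int_0^\tau\sum_{\omega\in\Omega}\delta(B_x-\omega)\,dx .$$
Appendix B constructs this random variable. If $B_x$ has variance $J^2$, then $\mathbb E\Lambda_\tau=a_0\tau$, where
$$a_0=2\int_{\mathbb G}e^{-2J^2u^2}du=\begin{cases}\sqrt{2\pi}/J&\text{(protocol I)},\\[2pt] 2\sum_{u\in\mathbb Z}e^{-2J^2u^2}&\text{(protocol III)}.\end{cases}$$
Put $a=\mu_1a_0$. Let $\mathcal C$ be the set of even continuous functions $\phi\ge0$ with $\phi(0)=1$ that are convex and $C^1$ on $(0,\infty)$, with $\phi'<0$ and $\phi'(0^+)=-a$. By Pólya's criterion, each $\phi\in\mathcal C$ is a covariance.

**Theorem 1.** *In protocols I and III, for every $J>0$, exactly one $\Phi\in\mathcal C$ satisfies*
$$\boxed{\;\Phi(\tau)=\mathbb E\,e^{-\xi^2\Lambda_\tau},\qquad \mathbb E\,B_xB_y=J^2\Phi(x-y),\;}\tag{3}$$
*where $B$ is a centred Gaussian process independent of $\xi$. For every $T<\infty$, and every product state chosen independently of the couplings,*
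$$\lim_{h\to0}\ \limsup_{L\to\infty}\ \max_{n\le T/h^2}\ \mathbb E\,\big|(-1)^nM_z(n)-\Phi(h^2n)\big|=0 .$$

The proof is in Appendices B and C. It uses the "blip" expansion of the spin-boson problem [13] and Gaussian bounds of the type used for local times [14]. The difficulty is that these bounds require a property of the unknown covariance. Convexity of $\Phi$ supplies that property, and a stability estimate transfers it to $c_h$.

**Theorem 2.** *The function $\Phi$ has the following properties.*

*(a) It decreases strictly to zero, and $\Phi(\tau)\ge e^{-a\tau}$.*

*(b) If $\xi=1$, then $\Phi(\tau)\le Ae^{-\alpha\tau}$ for some $A,\alpha>0$.*

*(c) If $\xi$ is uniformly distributed, then $\Phi(\tau)\sim\sqrt{\pi/(4a_0\tau)}$ as $\tau\to\infty$.*

*(d) In protocol I, $\Phi$ depends on $\tau$ and $J$ only through $\tau/J$. In protocol III, $\Phi(\tau)\to e^{-2\tau}$ as $J\to\infty$.*

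The proof is in Appendix D.

By Theorem 1, if $L\to\infty$ and then $h\to0$ with $h^2N\to\tau$,
$$O_N\to\frac1\tau\int_0^\tau\Phi(x)\,dx .\tag{4}$$
The right side falls continuously from one to zero.

Taking the long-time limit first does not restore the order. By (2), $(-1)^nC(n)$ is positive definite, and $O_\infty=\lim_{N\to\infty}O_N$ is its spectral weight at zero frequency. Therefore $O_\infty\le N^{-2}\sum_{m,n=1}^N(-1)^{m-n}C(|m-n|)$ for every $N$. Choosing $N\simeq\tau/h^2$ and letting $\tau\to\infty$ last gives
$$\lim_{h\to0}\ \limsup_{L\to\infty}\ O_\infty=0 .\tag{5}$$
Since $O_\infty=1$ at $h=0$, the order of the perfect drive is unstable in both protocols.

### A. Driving protocol I

The amplitude falls to any fixed fraction after a number of periods proportional to $J/h^2$. If a boundary $h^\star$ is drawn where $O_N$ crosses a threshold, as in Ref. [5], then (4) gives
$$h^\star\propto\sqrt{J/N}.$$
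This boundary grows with $J$, as observed, but it vanishes for long observation times.

Theorem 2 also accounts for the effect of field disorder. A uniform field gives exponential decay, whereas the random field gives
$$\Phi(h^2n)\simeq\Big(\frac{\pi}{32}\Big)^{1/4}\sqrt{\frac{J}{h^2n}}\qquad(h^2n\gg J).$$
The tail comes from the spins with small $\xi_i$. It makes the ordered region look wider without stabilizing it.

### B. Driving protocol III

The lifetime is of order $\epsilon^{-2}$ for every $J$. At large $J$ the decay becomes $e^{-2\epsilon^2n}$, which is the dephasing law proposed in Ref. [11], whose pulse error is our $2\epsilon$. Equation (3) gives the full curve at all couplings.

The large-$J$ law does not contain $J$. With $N=300$ and the threshold $O_N=1/4$, it gives $|\epsilon^\star|\approx0.08$. This is comparable to the $J$-independent width $|\epsilon|\lesssim0.1$ reported for $N=300$ in Ref. [5].

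### C. Robust period doubling in protocols I and II

States adapted to the couplings behave differently.

**Theorem 3.** *For every sufficiently small $\rho>0$ there are $w,\alpha>0$ such that the following holds with probability tending to one as $L\to\infty$. There is a set of at least $e^{\alpha L}$ product states for which*
$$(-1)^nM_z(n)\ge1-2\rho\qquad\text{for all }n\le e^{\alpha L},$$
*in protocol I whenever $|h|\le wJ$, and in protocol II whenever $\max_i|g_i|\le wJ$.*

*The same set works for every $H_2=H_{\rm SK}+R$ in which the Hermitian operator $R$ commutes with $P$, flips at most two spins at a time, and has operator norm at most $2wJL$.*

These states lie near the gapped local minima found in Refs. [15,16]. Sellke [17] showed that such minima are surrounded by extensive barriers and trap classical Glauber dynamics. The use of extensive barriers to confine quantum dynamics follows Refs. [18,19]. Appendix E combines these ideas. Exponentially long period doubling from special states has also been seen numerically in kicked long-range Ising chains [20].

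## V. Conclusions

For product states chosen independently of the couplings, period doubling in protocols I and III is a transient. Its lifetime is of order $J/h^2$ or $\epsilon^{-2}$, and its shape is fixed by Eq. (3). With perfect pulses, the SK model also has a DTC of exponentially long lifetime, carried by states near gapped local minima.

Theorem 1 takes $L\to\infty$ before $h\to0$, so it does not describe the finite-size plateaus of Ref. [5]. We have not derived the analogue of Eq. (3) for protocol II, and Theorem 3 does not cover pulse errors.

## Appendix A: Proof of Proposition 1

Write $\|O\|^2=\mathbb E\,\mathrm{tr}\,O^\dagger O$ and $M(s,t)=L^{-1}\sum_jZ_j(s)Z_j(t)$, for nonnegative $s,t\in\mathbb G$.

**Removing one spin.** A prime denotes evolution with the term $H_{\rm c}=Z_1\sum_jJ_{1j}Z_j$ switched off. Let $\zeta(t)$ be the largest value of $\|Z_2(t)-Z_2'(t)\|$ over systems of at most $L$ spins, keeping the coupling variance $J^2/L$.

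For $j\ne k$, $Z_j$ commutes with $Z_k(t)$ once spin $j$ is decoupled. Hence
$$\|[Z_j(s),Z_k(t)]\|\le2\zeta(|t-s|).\tag{A1}$$
Duhamel's formula, which is a telescoping sum for kicks, gives
$$\|Z_2(t)-Z_2'(t)\|\le\int_{[0,t)}\|[H_{\rm c},Z_2'(s)]\|\,ds.$$
Since $Z_2'(s)$ does not depend on the $J_{1j}$,
$$\|[H_{\rm c},Z_2'(s)]\|^2=\frac{J^2}{L}\sum_{j\ne1}\|[Z_j,Z_2'(s)]\|^2\le4J^2\big(L^{-1}+\zeta(s)^2\big).$$
Gronwall's inequality yields $\zeta(t)\le e^{2Jt}L^{-1/2}$.

**Expansion in the couplings.** Put $t_*=\max(s,t)$, and expand $Z_1(s)Z_1(t)$ in $H_{\rm c}$ in the interaction picture. The term of order $p$ is a time integral of total weight at most $(4t_*)^p/p!$. Its integrand is a unitary on spin 1 times $p$ factors $\mathcal B(r)=\sum_jJ_{1j}Z_j'(r)$. Only times $r<t_*$ occur, because the last kick commutes with $Z_1$.

Let $\mathbb E_1$ trace out spin 1 and average over $\xi_1$ and the $J_{1j}$. At order $2m$, Wick's theorem gives $(2m-1)!!$ pairings, each of operator norm at most $J^{2m}$. The series is dominated by $\sum_m(4Jt_*)^{2m}/(2^mm!)<\infty$.

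In a given pairing, coinciding site indices form a fraction $O(m^2/L)$ of the sum. By (A1), the other terms can be reordered at cost $o(1)$ so that paired operators are adjacent. The pairing therefore equals $J^{2m}\prod_{b=1}^mM'(r_b,r_b')+o(1)$ in the norm $\|\cdot\|$. Here $M'$ is $M$ for the decoupled system with spin 1 omitted.

Replacing each $M'(r,r')$ by $c(r-r')$ gives exactly the series for $\mathcal M[c](t-s)$. Making this replacement one pair at a time, we find
$$\big\|\mathbb E_1Z_1(s)Z_1(t)-\mathcal M[c](t-s)\big\|\le K\iint_{(0,t_*)^2}\|M'(r,r')-c(r-r')\|\,dr\,dr'+o(1),\tag{A2}$$
where $K=K(J,t_*)$ is locally bounded.

The same series gives $|\mathcal M[c](t)-\mathcal M[\tilde c](t)|\le K\iint_{(0,t)^2}|c-\tilde c|(r-r')\,dr\,dr'$. Also, $\mathcal M[c]$ is again a continuous normalized covariance. Picard iteration therefore gives a unique fixed point $c=c_h$.

**Concentration.** Let $\Delta=M(s,t)-c(t-s)$, and define $\Delta'$ in the same way from $M'$. Then $\|\Delta-\Delta'\|\to0$, and $\mathbb E_1$ does not act on $\Delta'$. By exchangeability,
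$$\|\Delta\|^2=\mathbb E\,\mathrm{tr}\,\Delta^\dagger\big(Z_1(s)Z_1(t)-c\big)=\mathbb E\,\mathrm{tr}\,\Delta'^\dagger\big(\mathbb E_1Z_1(s)Z_1(t)-c\big)+o(1).$$
By Cauchy–Schwarz and (A2), the bounded function $d(s,t)=\limsup_L\|\Delta\|$ satisfies $d(s,t)\le K\iint_{(0,t_*)^2}d$. Hence $d=0$.

Finally, the sign symmetry of Section III gives $\mathbb E|\langle\mathbf s|\Delta|\mathbf s\rangle|^2\le\mathbb E\langle\mathbf s|\Delta^\dagger\Delta|\mathbf s\rangle=\|\Delta\|^2\to0$. ∎

## Appendix B: The scaling equation

Fix $T\ge1$. The positive constants $A$ and $\kappa$ may change from line to line. They never depend on $h$ or on the expansion order $k$.

**Quadratic forms.** For a finite signed measure $f$ on $[0,t]$, with $t\le T$, put $F(x)=f((x,\infty))$ and $F_0=f(\mathbb R)$. Define
$$V_\phi(f)=\iint\phi(x-y)f(dx)f(dy),\qquad\mathcal N(f)=F_0^2+\int_0^TF(x)^2dx .$$

**Lemma 1.** *(i) If $\phi\in\mathcal C$, then $V_\phi(f)\ge\frac13|\phi'(T)|\,\mathcal N(f)$.*

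*(ii) If $\varphi(x)=\int_{[0,\infty)}(|x|-v)_+\,\varrho(dv)$ for a signed measure $\varrho$, then $|V_\varphi(f)|\le5T\,|\varrho|([0,t))\,\mathcal N(f)$.*

*Proof.* The quadratic form of the kernel $(v-|x|)_+$ is
$$Q_v(f)=\int_{\mathbb R}[F(r)-F(r+v)]^2dr.$$
Thus $0\le Q_v\le4T\mathcal N$ for $v\le T$. Moreover, $Q_T=\int_0^T[(F_0-F)^2+F^2]\,dx\ge\mathcal N/3$. The two claims follow from these identities, valid for $|x|\le T$:
$$\phi(x)=\phi(T)+|\phi'(T)|(T-|x|)+\int_{(0,T]}(v-|x|)_+\,\phi''(dv),$$
$$(|x|-v)_+=(v-|x|)_+-(T-|x|)+(T-v).$$
In (ii), only $v<t$ contributes. ∎

**The local time.** Let $B$ have covariance $J^2\phi$ with $\phi\in\mathcal C$. For $\eta>0$, define
$$r_x^\eta=2\int_{\mathbb G}e^{2iuB_x-\eta u^2}du,\qquad\Lambda^\eta_\tau=\int_0^\tau r^\eta_x\,dx .$$
The rate $r^\eta$ is a Gaussian smoothing of $2\pi\sum_\omega\delta(B-\omega)$. It is positive, bounded and stationary. The moments of $\Lambda^\eta$ are
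$$\frac{\mathbb E(\Lambda_\tau^\eta)^k}{k!}=2^k\int_{0<x_1<\dots<x_k<\tau}dx\int_{\mathbb G^k}du\;e^{-2J^2V_\phi(f)-\eta|u|^2},\qquad f=\sum_ju_j\delta_{x_j}.$$
Put $y_j=x_{j+1}-x_j$ and $F_j=\sum_{i>j}u_i$. Then $\mathcal N\ge F_0^2+\sum_{j=1}^{k-1}y_jF_j^2$. The change of variables from $u$ to $(F_0,\dots,F_{k-1})$ is unimodular. So, for every $\lambda>0$,
$$\int_{\mathbb G^k}e^{-\kappa\mathcal N}du\le A^k\prod_{j=1}^{k-1}y_j^{-1/2},\qquad\int_{\sum y_j\le T}\prod_{j=1}^{k-1}\frac{dy_j}{\sqrt{y_j}}\le e^{\lambda T}\Big(\frac\pi\lambda\Big)^{(k-1)/2}.\tag{B1}$$
By Lemma 1(i), with $\lambda$ large, the moments divided by $k!$ are summable uniformly in $\eta$. The same formula with two smoothing parameters shows that $\Lambda^\eta_\tau$ is Cauchy in $L^2$. Its limit defines $\Lambda_\tau$.

Put $\mathcal T\phi(\tau)=\mathbb Ee^{-\xi^2\Lambda_\tau}$. Dominated convergence gives $\mathcal T\phi(\tau)=1-a\tau+\int_0^\tau(\tau-v)(\mathcal T\phi)''(v)\,dv$, where
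$$(\mathcal T\phi)''(v)=\sum_{k\ge2}(-2)^k\mu_k\int_{y_1+\dots+y_{k-1}=v}dy\int_{\mathbb G^k}du\;e^{-2J^2V_\phi(f)}\tag{B2}$$
is integrable on $(0,T)$.

**Convexity and a slope bound.** Completing the square gives
$$\mathbb E\,r_0^\eta r_x^\eta\le4\iint_{\mathbb G^2}e^{-2J^2[(u+\phi(x)v)^2+(1-\phi(x)^2)v^2]}du\,dv\le\frac{a_0^2}{\sqrt{1-\phi(x)^2}}.\tag{B3}$$
For $\mathbb G=\mathbb Z$, the last step uses two consequences of Poisson summation. The sum $\sum_ue^{-\beta(u+z)^2}$ is largest at $z=0$, and $\sqrt\beta\sum_ue^{-\beta u^2}$ increases with $\beta$.

By stationarity,
$$-\frac{d}{d\tau}\mathbb Ee^{-\xi^2\Lambda^\eta_\tau}=\mathbb E\Big[\xi^2r_0^\eta\exp\Big(-\xi^2\int_{-\tau}^0r_x^\eta\,dx\Big)\Big].$$
The right side decreases with $\tau$, so $\mathcal T\phi$ is convex. Now apply Jensen's inequality with the weight $\xi^2r_0^\eta$, use (B3) and $\mu_2\le\mu_1$, and let $\eta\to0$. This gives
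$$-(\mathcal T\phi)'(\tau)\ge a\exp\Big(-a_0\int_0^\tau\frac{dx}{\sqrt{1-\phi(x)}}\Big).\tag{B4}$$
Hence $\mathcal T$ maps $\mathcal C$ into itself.

**Existence and uniqueness.** Let $\tau_0=a/(20a_0^2)$. If $|\phi'(\tau_0)|\ge a/2$, then
$$1-\phi(x)\ge\tfrac a2\min(x,\tau_0).\tag{B5}$$
The exponent in (B4) at $\tau_0$ then has modulus at most $2/\sqrt{10}<\ln2$, so $|(\mathcal T\phi)'(\tau_0)|\ge a/2$ as well. The iterates $\phi_m=\mathcal T^m(e^{-a|\tau|})$ therefore all obey (B5). By (B4), their slopes at $T$ are bounded away from zero uniformly in $m$.

For two such functions, put $D(v)=\int_0^v|\phi''-\tilde\phi''|$. Their slopes at $0^+$ agree, so Lemma 1 gives
$$|e^{-2J^2V_\phi}-e^{-2J^2V_{\tilde\phi}}|\le A\,D(v)\,e^{-\kappa\mathcal N}$$
in (B2). By (B1), $|(\mathcal T\phi)''-(\mathcal T\tilde\phi)''|(v)\le w(v)D(v)$ for some $w\in L^1(0,T)$.

The distance between $\phi_m$ and $\phi_{m+1}$ is thus at most $A\|w\|_1^m/m!$. The iterates converge for every $T$ to a fixed point $\Phi\in\mathcal C$. The same inequality and Gronwall's lemma give uniqueness in $\mathcal C$. ∎

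## Appendix C: Convergence to the scaling function

By Proposition 1, it remains to show that $c=c_h$ satisfies $\sup_{t\le T/h^2}|c(t)-\Phi(h^2t)|\to0$. On $\mathbb Z$, a double prime denotes the central second difference.

**Expansion in $h$.** Eliminating the transverse components from the single-spin Bloch equations gives
$$\dot z(t)=-4h^2\xi^2\int_0^t\cos\Big(2\int_{(s,t]}B\Big)z(s)\,ds,\qquad z(0)=1 .$$
The inner integral is over $\mathbb G$, while $s$ is real. Iterating,
$$c(t)=\sum_{k\ge0}(-4h^2)^k\mu_k\int_{0<s_1<t_1<\dots<s_k<t_k<t}\mathbb E\prod_{j=1}^k\cos\Big(2\int_{(s_j,t_j]}B\Big).$$
By stationarity, taking $c''(t)$ for $t>0$ fixes $s_1=0$ and $t_k=t$. On $\mathbb Z$ it fixes their integer parts.

Write each cosine as two exponentials, and let $u_j\in\mathbb G$ be the signed length of the $j$th interval. Set $x_1=0$ and $x_{j+1}=x_j+\ell_j$, with $\ell_j\ge0$ in $\mathbb G$ and $x_k=t$. The intervals are $I_j=(x_j,x_j+|u_j|]$ for $j<k$, and $I_k=(t-|u_k|,t]$.

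Put $f=\sum_j\mathrm{sgn}(u_j)\mathbf 1_{I_j}$, regarded as a measure on $\mathbb G$. The Gaussian average gives $c''(t)=\mathcal S[c](t)$, where
$$\mathcal S[c](t)=-4h^2\mu_1e^{-2J^2V_c(\mathbf 1_{(0,t]})}+\sum_{k\ge2}(-2h^2)^k\mu_k\int_{\sum\ell_j=t}d\ell\int_{\mathbb G^k}du\;\chi\,e^{-2J^2V_c(f)}.\tag{C1}$$
The weight $\chi\in[0,1]$ vanishes unless the intervals are in order, and equals one when positive gaps separate them.

To check this on $\mathbb Z$, note that $p$ ordered times with the same integer part carry weight $1/p!\le2^{-\lfloor p/2\rfloor}$. An empty interval therefore has weight at most $1/2$, and exactly $1/2$ when isolated. This matches the weight $1/2$ of each sign of a nonempty interval. On $\mathbb Z$ we also have $c''(0)=2\,\mathbb E(\cos2h\xi-1)=-4h^2\mu_1+O(h^4)$.

**A reference solution.** Define
$$\bar c(s)=\Phi(h^2s)+h^2m(s),\qquad m(s)=2\mu_1\int_{\mathbb G}\min(|s|,|u|)\,e^{-2J^2u^2}du .$$
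The function $m$ is bounded, and on $\mathbb R$ it cancels the kink of $\Phi$ at zero. With $\Psi(\tau)=\Phi(\tau)-1+a|\tau|$,
$$\bar c''(s)=-4h^2\mu_1e^{-2J^2s^2}+[\Psi(h^2s)]''.\tag{C2}$$

Use $\min(|s|,v)=v-(v-|s|)_+$. By Schur's test, the form of $(v-|s|)_+$ on $\mathbb G$ lies between $0$ and $v^2\int f^2=v^2\sum_j|u_j|$. Hence
$$-A\sum_j|u_j|\le V_m(f)\le AF_0^2 .\tag{C3}$$
Let $\mathcal N(f)$ now be computed after rescaling time by $h^2$, with masses unchanged. Since $h^2\sum_j|u_j|\le T$, Lemma 1(i) gives
$$V_{\bar c}(f)\ge\tfrac13|\Phi'(T)|\,\mathcal N(f)-A.\tag{C4}$$

**A summable majorant.** With $F_j=\sum_{i>j}u_i$ as before, we claim that
$$\mathcal N(f)\ge F_0^2+\frac18\sum_{j=1}^{k-1}h^2\ell_jF_j^2-T .$$
On $\mathbb R$, the function $F$ is piecewise linear on $[x_j,x_{j+1}]$, and each piece takes the value $F_j$ at one end. The mean square of such a piece is at least $F_j^2/4$. On $\mathbb Z$, $F$ differs by at most one from this piecewise linear function $\tilde F$, so $F^2\ge\tilde F^2/2-1$. This proves the claim.

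Integrating successively over $F_{k-1},\dots,F_0$ gives
$$\int_{\mathbb G^k}\chi\,e^{-\kappa\mathcal N}du\le A^k\prod_{j=1}^{k-1}g(h^2\ell_j),\tag{C5}$$
where $g(y)=y^{-1/2}$ for $y>0$ and $g(0)=1$. When $\ell_j=0$ on $\mathbb Z$, the weight $\chi$ forces $F_j=F_{j-1}$, so that sum has a single term.

Let $h^2w_h(t)$ be the series (C1) with all coefficients replaced by their moduli and each exponential replaced by $e^{-\kappa\mathcal N}$. For $k=1$ we have $\mathcal N\ge t^2$. Inserting $1\le e^{\lambda(T-h^2\sum\ell_j)}$ in the other terms gives
$$\int_{(0,T/h^2]}w_h(t)\,dt\le A+e^{\lambda T}\sum_{k\ge2}A^k\big(\sqrt{\pi/\lambda}+h^2\big)^{k-1}.\tag{C6}$$
For a large fixed $\lambda$, this is bounded uniformly in small $h$.

**The reference solution nearly solves (C1).** We show that
$$\mathcal E_h:=h^{-2}\int_{[0,T/h^2]}\big|\mathcal S[\bar c](t)-\bar c''(t)\big|\,dt\longrightarrow0 .$$
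On $\mathbb Z$, we set $\mathcal S[\bar c](0)=c''(0)$. This point contributes $O(h^2)+2h^{-2}|\Psi(h^2)|\to0$.

For $k=1$, we have $V_{\bar c}(\mathbf 1_{(0,t]})\to t^2$ at fixed $t$, and (C4) gives the dominating function $Ae^{-\kappa t^2}$. This term therefore matches the first term of (C2).

For $k\ge2$, use the variables $y_j=h^2\ell_j$. We discard three regions in turn:

- Large $k$ contributes little, by (C6).
- At bounded $k$, the region where some $y_j<\eta$ contributes $O(\sqrt\eta+h^2)$, by (C5).
- When all $y_j\ge\eta$, large $|u|$ contributes only a Gaussian tail.

These bounds are uniform in small $h$, and they also hold for (B2).

On the remaining compact region, $\chi=1$ for small $h$. There (C3) and the continuity of $\Phi$ show that $V_{\bar c}(f)-V_\Phi(\sum_ju_j\delta_{h^2x_j})\to0$ uniformly. On $\mathbb Z$, the sums over $\ell$ are Riemann sums of a continuous function.

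Thus $h^{-4}$ times the $k\ge2$ part of $\mathcal S[\bar c]$, viewed as a function of $\tau=h^2t$, converges in $L^1(0,T)$ to (B2). That limit is $(\mathcal T\Phi)''=\Phi''$. The function $h^{-4}[\Psi(h^2t)]''$ has the same limit, since it equals $\Phi''$ on $\mathbb R$ and is a local average of $\Phi''$ on $\mathbb Z$. Hence $\mathcal E_h\to0$.

**Stability.** Put
$$D(t)=h^{-2}\int_{[0,t)}|c''-\bar c''|.$$
We have $(c-\bar c)(s)=\int_{[0,\infty)}(|s|-v)_+(c-\bar c)''(v)\,dv$, where $v=0$ has half weight on $\mathbb Z$. Lemma 1(ii) gives $|V_c(f)-V_{\bar c}(f)|\le5TD(t)\,\mathcal N(f)$ for every $f$ in (C1).

Suppose that $D(t)\le d_0:=|\Phi'(T)|/(30T)$. By (C4), both forms are then at least $\frac16|\Phi'(T)|\mathcal N-A$. Consequently
$$|e^{-2J^2V_c}-e^{-2J^2V_{\bar c}}|\le A\,D(t)\,e^{-\kappa\mathcal N},$$
and
$$h^{-2}|c''(t)-\bar c''(t)|\le A\,w_h(t)D(t)+h^{-2}|\mathcal S[\bar c](t)-\bar c''(t)| .$$
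Gronwall's inequality and (C6) give $D\le A\mathcal E_h$. For small $h$ this is less than $d_0$. The assumption $D\le d_0$ therefore persists up to $T/h^2$, by continuity on $\mathbb R$ and by induction on $\mathbb Z$.

Finally, $|c(t)-\bar c(t)|\le TD(t)\to0$ and $|\bar c(t)-\Phi(h^2t)|\le Ah^2$. This proves Theorem 1. ∎

## Appendix D: Proof of Theorem 2

**(a)** Jensen's inequality gives $\Phi\ge e^{-a\tau}$. Let $q=\lim_{\tau\to\infty}\Phi(\tau)<1$. By (B3),
$$\limsup_{\tau\to\infty}\frac{\mathbb E\Lambda_\tau^2}{(a_0\tau)^2}\le\frac1{\sqrt{1-q^2}}.$$
The Paley–Zygmund inequality then gives $\mathbb P(\Lambda_\infty=\infty)\ge\sqrt{1-q^2}$. Since $\xi>0$, Eq. (3) implies $q\le1-\sqrt{1-q^2}$, which forces $q=0$. The same second-moment bound now shows that $\Lambda_\tau/\tau\to a_0$ in $L^2$.

**A lower-tail estimate.** Put $I(\tau)=1+\int_0^\tau\Phi$. We claim that, for some $\alpha>0$,
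$$\mathbb P(\Lambda_\tau\le\alpha\tau)\le Ae^{-\alpha\tau/I(\tau)}.\tag{D1}$$
Choose $v_0$ so that $\phi_1(x)=\int_0^{v_0}(v-|x|)_+\Phi''(v)\,dv$ is nonzero. Both $\phi_1$ and $\Phi-\phi_1$ are nonnegative covariances. Write $B=B^{(1)}+B^{(2)}$ for the corresponding independent processes.

Consider the $p=\lfloor\tau/2v_0\rfloor$ blocks $[2jv_0,(2j+1)v_0]$, $0\le j<p$. Given $B^{(2)}$, the increments of $\Lambda$ over these blocks are independent, because $\phi_1$ vanishes beyond $v_0$.

Their conditional second moments are uniformly bounded. This follows by bounding the phases by one in the Fourier formula and using $\phi_1(0)-\phi_1(x)\ge\phi_1(0)|x|/v_0$ for $|x|\le v_0$.

Call a block good if $\int(B^{(2)})^2\le16J^2v_0$ over it. The conditional mean of an increment is at least $2\pi$ times the integral over the block of the density of $B^{(1)}_x$ at $-B^{(2)}_x$. On good blocks, Jensen's inequality bounds this below by a positive constant. By Paley–Zygmund, each good block contributes a fixed positive amount with fixed positive conditional probability.

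If at least half the blocks are good, Hoeffding's inequality gives the required exponential bound. Otherwise, the squared $L^2$ norm of $B^{(2)}$ on the blocks exceeds $8J^2v_0p$, while its mean is at most $J^2v_0p$. The covariance operator has norm at most $2J^2I(\tau)$. Gaussian concentration bounds the probability of this event by $e^{-\kappa p/I(\tau)}$. This proves (D1).

**(b) and (c).** For both field distributions, (D1) gives
$$I'=\Phi\le\mathbb Ee^{-\alpha\xi^2\tau}+Ae^{-\alpha\tau/I}\le A\tau^{-1/2}+A(I/\tau)^2 .$$
By (a), $I/\tau\to0$, so eventually $I'\le A\tau^{-1/2}+I/(4\tau)$. Integrating gives $I=O(\sqrt\tau)$. The probability in (D1) is therefore $O(e^{-\kappa\sqrt\tau})$.

For $\xi=1$, it follows that $\Phi$ is integrable. Then $I$ is bounded, and (D1) gives exponential decay.

For uniformly distributed $\xi$,
$$\sqrt\tau\,\Phi(\tau)=\mathbb E\int_0^{\sqrt\tau}e^{-y^2\Lambda_\tau/\tau}dy\longrightarrow\int_0^\infty e^{-a_0y^2}dy=\sqrt{\frac{\pi}{4a_0}} .$$
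Here the event $\Lambda_\tau\le\alpha\tau$ is negligible, and dominated convergence applies on its complement.

**(d)** In protocol I, let $\hat B$ solve (3) at $J=1$. Then $B_x=J\hat B_{x/J}$ solves it at coupling $J$, and uniqueness gives the scaling.

In protocol III, $a_0\to2$ as $J\to\infty$. The middle expression in (B3) is at most $2a_0\big[1+\sqrt{\pi/(2J^2(1-\Phi^2))}\big]$. With (B5), this gives $\mathbb E\Lambda_\tau^2\le4\tau^2+o(1)$. Hence $\Lambda_\tau\to2\tau$ in $L^2$. ∎

## Appendix E: Proof of Theorem 3

Let $E(\mathbf s)$ be the classical SK energy. We use the following result of Ref. [15] (Theorem 3 there), in the form stated in Ref. [17]; see also Ref. [16].

> There is $\gamma>0$ such that, for every $\delta>0$, with probability tending to one some configuration $\mathbf s^*$ satisfies $-s_i^*\sum_jJ_{ij}s_j^*\ge\gamma J$ for all but $\delta L$ sites $i$.

Its proof includes a numerical verification of low-dimensional variational problems. Theorems 1 and 2 do not use it. Write $E^*=E(\mathbf s^*)$, and let $d$ be the Hamming distance from $\mathbf s^*$.

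**The barrier.** This step follows Ref. [17]. With probability tending to one, the matrix $(J_{ij})$ has norm at most $3J$. Then
$$|E(\mathbf s)|\le\tfrac32JL,\qquad|E(\mathbf s)-E^*|\le6J\sqrt{dL}.\tag{E1}$$
There are at most $(2e/\rho)^{\rho L}$ vectors $v\in\{0,\pm1\}^L$ with at most $\rho L$ nonzero entries. For each of them, $\sum_{i<j}J_{ij}v_iv_j$ has variance at most $J^2\rho^2L/2$. By a union bound, with probability tending to one all these sums have modulus at most $2JL\rho^{3/2}\sqrt{\ln(2e/\rho)}$.

Flipping a set $S$ of spins changes the energy by
$$-2\sum_{i\in S}s_i^*\sum_jJ_{ij}s_j^*+4\sum_{i<j\in S}J_{ij}s_i^*s_j^*.$$
By Cauchy–Schwarz, the exceptional sites contribute at least $-6J\sqrt\delta\,L$ to the first term. On the shell $\rho L/2\le d\le\rho L$ we therefore have
$$E-E^*\ge JL\Big[\gamma(\rho-2\delta)-6\sqrt\delta-8\rho^{3/2}\sqrt{\ln(2e/\rho)}\Big]\ge bL,\qquad b=\tfrac12\gamma\rho J,$$
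provided $\rho$, and then $\delta$, are small enough.

Take $w=\gamma\rho/32$, so that the operator norm of $R$ is at most $bL/8$. Choose $0<\beta\le\rho/10$ with $6J\sqrt{3\beta}\le b/8$, and put $k=\lfloor\beta L\rfloor$. Our initial states are all $\mathbf s$ with $d\le\beta L$, of which there are exponentially many.

Let $\Pi_<$ be the spectral projector of $H_2$ onto energies at most $E^*+bL/2$. Norms below are vector and operator norms.

**The initial state has low energy.** Up to $k$ applications of $H_2$ keep $|\mathbf s\rangle$ within $d\le3\beta L$. By (E1), $\|(H_2-E^*)^k|\mathbf s\rangle\|\le(bL/4)^k$. Hence
$$\|(1-\Pi_<)|\mathbf s\rangle\|\le2^{-k}.$$

**Low-energy states avoid the middle of the shell.** Let $\Pi$ project onto configurations with $|d-3\rho L/4|\le2$. For large $L$, up to $k$ applications of $H_2$ keep the range of $\Pi$ inside the shell. The compression of $H_2$ to the shell is at least $E^*+7bL/8$. With $E_+=2JL\ge\|H_2\|$, it follows that
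$$\|(E_+-H_2)^k\,\Pi\|\le(E_+-E^*-7bL/8)^k.$$
Therefore
$$\|\Pi_<\Pi\|\le\left(\frac{E_+-E^*-7bL/8}{E_+-E^*-bL/2}\right)^k\le\Big(1-\frac{3b}{32J}\Big)^k .$$

**Escape is slow.** Since $\Pi_<$ commutes with the evolution, the two bounds give
$$\|\Pi e^{-iH_2t}|\mathbf s\rangle\|\le2e^{-\alpha_1L}$$
for all $t$ and some $\alpha_1>0$. Let $\Pi_{\rm in}$ project onto $d\le3\rho L/4$. Because $[H_2,\Pi_{\rm in}]=\Pi[R,\Pi_{\rm in}]\Pi$,
$$\Big|\frac{d}{dt}\langle\Pi_{\rm in}\rangle\Big|\le8\|R\|\,e^{-2\alpha_1L}.$$
Thus $\langle\Pi_{\rm in}\rangle=1-o(1)$ uniformly for $t\le e^{\alpha_1L}$.

Every configuration in the range of $\Pi_{\rm in}$ lies within distance $0.85\rho L$ of $\mathbf s$. Also, $U_F^n$ equals $P^ne^{-inH_2}$ up to a phase. Hence $(-1)^nM_z(n)\ge1-1.7\rho-o(1)\ge1-2\rho$ for large $L$. Choosing $\alpha\le\alpha_1$ small enough that the number of initial states exceeds $e^{\alpha L}$ completes the proof. ∎

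## References

[1] V. Khemani, A. Lazarides, R. Moessner, and S. L. Sondhi, Phys. Rev. Lett. **116**, 250401 (2016).

[2] D. V. Else, B. Bauer, and C. Nayak, Phys. Rev. Lett. **117**, 090402 (2016).

[3] D. V. Else, B. Bauer, and C. Nayak, Phys. Rev. X **7**, 011026 (2017).

[4] W. W. Ho, S. Choi, M. D. Lukin, and D. A. Abanin, Phys. Rev. Lett. **119**, 010602 (2017).

[5] A. Bothra and A. Garg, arXiv:2504.19378.

[6] P. Chatterjee, T. Nag, and R. Modak, arXiv:2611.12400.

[7] A. Burin, arXiv:1610.00811.

[8] J. R. Klauder and P. W. Anderson, Phys. Rev. **125**, 912 (1962).

[9] N. V. Prokof'ev and P. C. E. Stamp, Phys. Rev. Lett. **80**, 5794 (1998).

[10] I. V. Gornyi, A. D. Mirlin, D. G. Polyakov, and A. L. Burin, arXiv:1611.02681.

[11] J. Choi *et al.*, Phys. Rev. Lett. **122**, 043603 (2019).

[12] T. Gräßer, P. Bleicker, D.-B. Hering, M. Yarmohammadi, and G. S. Uhrig, Phys. Rev. Research **3**, 043168 (2021).

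[13] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

[14] S. M. Berman, Indiana Univ. Math. J. **23**, 69 (1973).

[15] Y. Dandi, D. Gamarnik, and L. Zdeborová, arXiv:2305.03591.

[16] D. Minzer, A. Sah, and M. Sawhney, *On perfectly friendly bisections of random graphs*, Ann. Probab. **52** (2024).

[17] M. Sellke, arXiv:2511.22621.

[18] C. Yin, R. Nandkishore, and A. Lucas, Phys. Rev. Lett. **133**, 137101 (2024).

[19] C. Yin, F. M. Surace, and A. Lucas, Phys. Rev. X **15**, 011064 (2025).

[20] Á. L. Corps, A. Relaño, and A. Russomanno, arXiv:2604.20419.
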